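\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\renewcommand{\o}{\mathfrak{O}_F}
\newcommand{\p}{\mathfrak{P}_F}
\newcommand{\w}{\varpi_F}
\renewcommand{\d}{\delta}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\diag}{\mathrm{diag}}

\title{\textbf{Linear recurrences and asymptotics of Whittaker functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a generic representation of a general linear group, or of a split orthogonal or symplectic similitude group, over a nonarchimedean local field. Matringe expanded the Whittaker functions of $\pi$ on the maximal torus in terms of the central exponents of the derivatives of $\pi$. We obtain this expansion from admissibility and one scalar linear recurrence in each variable.\\
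For even orthogonal groups, one of the derivatives has to be redefined: we show that the expansion is false for $GSO(4)$ with the original definition, and we prove it with the corrected one.
\end{abstract}

\section*{Introduction}

Let $F$ be a nonarchimedean local field, and let $\pi$ be a generic representation of $G_n=GL(n,F)$, $GSO(2n-1,F)$, $GSp(2n-2,F)$ or $GSO(2n-2,F)$. Take the simple roots as coordinates on the maximal torus modulo the center. The main theorem of \cite{M} (Theorem 2.1 there) says that a Whittaker function of $\pi$ is then a finite sum of products of functions of one variable, and that the behaviour of the $k$-th factor near zero is dictated by the derivative $\pi^{(n-k)}$. We give a short proof of it (Theorem \ref{main}).

Expansions of this kind go back to Jacquet, Piatetski-Shapiro and Shalika (\cite{JPS}, Proposition 2.2) and to Casselman and Shalika \cite{CS}. Derivatives were brought into the question by Cogdell and Piatetski-Shapiro \cite{CP}. Lapid and Mao (\cite{LM}, Theorem 3.1, see also Section 7 of \cite{M2}) treat all split groups in terms of cuspidal exponents, by an induction on the rank involving all the standard Levi subgroups. The proof in \cite{M} realizes the derivatives by means of functions on mirabolic subgroups, and puts finite dimensional representations of $F^*$ in a normal form. It then lifts a basis of such a representation to a vector of Whittaker functions, shows that this vector satisfies a matrix equation near zero, and treats the remainder separately. Cogdell and Matringe made this method into a general lemma (\cite{CM}, Lemma 3.4), which is still the tool used in recent work such as \cite{K}.

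None of these steps is needed. The image of a Whittaker function $W$ in the $k$-th derivative has a minimal polynomial. This polynomial gives a recurrence for $W$ itself in the $k$-th variable, which starts at a rank independent of the preceding variables. Hence $W$ is recovered from finitely many values of the $k$-th variable by an exact interpolation formula, formula (\ref{interp}) below, and the theorem follows by iterating it. The only facts we quote for the proof are the admissibility of irreducible representations and the Iwahori decomposition.

Several ingredients are borrowed. The use of the equivariance of $W$ to obtain vanishing statements is classical (\cite{JPS}, \cite{CS}, \cite{CP}). Lemma \ref{poly} is Jacquet's averaging argument. The induction on the number of variables is the one in \cite{M} and \cite{CM}. In one variable, Moss \cite{Mo} deduces the rationality of zeta integrals from the finiteness of the $(n-1)$-st derivative and a translation property, which is close in spirit to our recurrence. Our contribution is to replace the inductive step, with everything that prepares it, by formula (\ref{interp}).

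For the first three families of groups, Theorem \ref{main} is exactly the statement of \cite{M}. For $GSO(2n-2,F)$ it differs in the definition of the single derivative $\pi^{(n-2)}$. A change is unavoidable there, because the original statement is false for $GSO(4,F)$. We do not discuss the applications to square integrability given in \cite{M}.

Section 1 fixes the notation for the groups and their characters. Section 2 defines the derivatives and contains the whole proof. In Section 3 we give the counterexample, and a variant of the expansion which is symmetric in the simple roots.

\section{The groups and their nondegenerate characters}

We write $\o$ for the ring of integers of $F$, $\p=\w\o$ for its maximal ideal, and $v$ for the valuation. The groups are realized as in \cite{M}, with antidiagonal forms and upper triangular Borel subgroups, and $F$ has characteristic different from $2$ in the orthogonal cases. We take $n\geq 2$, and $n\geq 3$ in case D. For each group we list the simple roots $\alpha_1,\dots,\alpha_{n-1}$, and cocharacters $z_1,\dots,z_{n-1}$.

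\begin{itemize}
\item \textbf{Case A:} $G_n=GL(n,F)$. Here $\alpha_j(\diag(x_1,\dots,x_n))=x_j/x_{j+1}$ and $z_k(t)=\diag(tI_k,I_{n-k})$.
\end{itemize}
In the other cases, a diagonal element with multiplier $\mu$ is written
\[\diag(\mu x_{n-1}^{-1},\dots,\mu x_1^{-1},x_0,x_1,\dots,x_{n-1}),\]
where the entry $x_0$, of square $\mu$, is present only in case B. One has $\alpha_j=x_{j-1}/x_j$ for $j\geq 2$.
\begin{itemize}
\item \textbf{Case B:} $G_n=GSO(2n-1,F)$. Here $\alpha_1=x_0/x_1$ and $z_k(t)=\diag(t^2I_{n-k},tI_{2k-1},I_{n-k})$.

\item \textbf{Case C:} $G_n=GSp(2n-2,F)$. Here $\alpha_1=\mu/x_1^2$, $z_1(t)=\diag(tI_{n-1},I_{n-1})$, and $z_k(t)=\diag(t^2I_{n-k},tI_{2k-2},I_{n-k})$ for $k\geq 2$.

\item \textbf{Case D:} $G_n=GSO(2n-2,F)$. Here $\alpha_1=\mu/(x_1x_2)$, $z_2(t)=\diag(tI_{n-2},1,t,I_{n-2})$, and the other $z_k$ are as in case C.
\end{itemize}

One reads on these formulas that $\alpha_k(z_k(t))=t$, and that $\alpha_j(z_k(t))=1$ for $j\neq k$. We put $Z_k=z_k(F^*)$ and $A_k=Z_1\dots Z_k$, with $A_0=\{1\}$. For $2\leq k<n$, the group $G_k$ sits in $G_n$ by $g\mapsto\diag(g,I_{n-k})$ in case A and by $g\mapsto\diag(\mu(g)I_{n-k},g,I_{n-k})$ otherwise, and $G_1=Z_1$. The group $Z_k$ is central in $G_k$.

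Let $N$ be the unipotent radical of the Borel subgroup of $G_n$. Let $\theta$ be a nondegenerate character of $N$: it is nontrivial on the simple root subgroups and trivial on the other ones (the second condition is automatic when $F$ is $p$-adic). Fix a nontrivial smooth character $\psi$ of $F$. We can normalize the coordinates $u\mapsto u_j$ along the simple root subgroups, which are homomorphisms from $N$ to $F$, so that
\[\theta(u)=\psi(u_1+\dots+u_{n-1}).\]

For $1\leq k\leq n-1$, let $H_k\subset N$ be generated by the root subgroups $U_\alpha$, for the positive roots $\alpha$ which are not linear combinations of $\alpha_1,\dots,\alpha_{k-1}$. We equip it with the character
\[\eta_k(u)=\psi(u_{k+1}+\dots+u_{n-1}).\]
The group $G_k$ normalizes $H_k$ and fixes $\eta_k$. The coordinates $u_1,\dots,u_{k-1}$ vanish on $H_k$, and conjugation by $z_j(t)$ multiplies $u_j$ by $t$ and does not change the other coordinates. So any function $W$ on $G_n$ such that $W(ug)=\theta(u)W(g)$ for $u\in N$ and $g\in G_n$ satisfies
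\begin{equation}\label{equiv}
W(az_k(t)u)=\psi(tu_k)\,\eta_k(u)\,W(az_k(t))\qquad (a\in A_{k-1},\ t\in F^*,\ u\in H_k).
\end{equation}
The point is that the factor on the right does not depend on $a$.

\section{Derivatives and the asymptotic expansion}

Let $\pi$ be a $\theta$-generic representation of $G_n$, that is, an irreducible subrepresentation of the smooth induced representation $Ind_N^{G_n}(\theta)$. Its space $V=W(\pi,\theta)$ is the Whittaker model, on which $G_n$ acts by right translation. Let $V(H_k,\eta_k)$ be the span of the vectors $\pi(u)W-\eta_k(u)W$, for $u\in H_k$ and $W\in V$, and put
\[V_k=V/V(H_k,\eta_k).\]
This is a smooth $G_k$-module, for the action inherited from $\pi$. We write $\overline{W}$ for the image of $W$ in it.

These modules are the derivatives, up to normalization. Let $U_{j+1}$ be generated by the $U_\alpha$ with $\alpha$ a positive root which involves $\alpha_j$ and no later simple root, except that $U_3=U_{\alpha_1}U_{\alpha_2}$ in case D. Let $\d_{U_{j+1}}$ be its modulus character, and put $\Delta_k=\d_{U_{k+1}}\dots\d_{U_n}$, a character of $G_k$. Following \cite{BZ}, the derivative $\Psi^-(\Phi^-)^{n-k-1}\pi$ is defined in \cite{M} by taking successively the coinvariants of $U_j$ for the character $\psi(u_{j-1})$, for $j=n,\dots,k+2$, then those of $U_{k+1}$ for the trivial character, and by twisting by $\d_{U_j}^{-1/2}$ at each step. The groups $U_{k+1},\dots,U_n$ generate $H_k$, and these characters are the restrictions of $\eta_k$, so the result is
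\begin{equation}\label{der}
\pi^{(n-k)}=\Delta_k^{-1/2}\otimes V_k.
\end{equation}
There is one exception. In case D with $k=2$, the group $U_3\dots U_n$ is $U_{\alpha_1}H_2$ instead of $H_2$. \textbf{In this case we take (\ref{der}) as the definition of $\pi^{(n-2)}$}; Section \ref{D} explains why.

\begin{LM}\label{poly}
For every $k$, each vector of $V_k$ is killed by a nonzero polynomial in $z_k(\w)$.
\end{LM}

\begin{proof}
Put $z=z_k(\w)$ and take $W$ in $V$. Let $Q$ be the standard maximal parabolic subgroup attached to $\alpha_k$, $U$ its unipotent radical, and $Q^-$ the opposite parabolic subgroup. Then $U\subset H_k$, and $\eta_k$ is trivial on $U$. By the Iwahori decomposition (\cite{C}, Proposition 1.4.4), $W$ is fixed by a compact open subgroup $K$ such that
\[K=(K\cap U)(K\cap Q^-)\quad\text{and}\quad z^{-1}(K\cap Q^-)z\subset K\cap Q^-.\]
For $m\geq 0$, the vector $\pi(z^m)W$ is thus fixed by $K\cap Q^-$, so its average over $K\cap U$ is its average over $K$, and lies in $V^K$. Averaging over $K\cap U$ does not change the image in $V_k$. Hence all the $z^m\overline{W}$ lie in the image of $V^K$. This image has finite dimension, since irreducible smooth representations are admissible (\cite{R}, VI.2.2).
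\end{proof}

Let $X_k$ be the set of \emph{eigencharacters} of $Z_k$ in $V_k$, that is, of characters $\chi$ of $F^*$ such that $z_k(t)$ acts by $\chi(t)$ on some nonzero vector of $V_k$. For a set $X$ of smooth characters of $F^*$, let $\S(X)$ be the space of functions on $F^*$ spanned by $\Cc(F^*)$ and by the functions
\[t\mapsto\chi(t)v(t)^m\phi(t)\qquad(\chi\in X,\ m\geq 0,\ \phi\in\Cc(F)).\]

\begin{prop}\label{tensor}
For $0\leq k\leq n-1$ and $W$ in $V$, the function $(t_1,\dots,t_k)\mapsto W(z_1(t_1)\dots z_k(t_k))$ belongs to $\S(X_1)\otimes\dots\otimes\S(X_k)$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq 1$. By smoothness, $W$ is a finite sum of eigenvectors of the compact abelian group $z_k(\o^*)$, so we may assume that this group acts on $W$ by a character $\omega$ of $\o^*$. Put $z=z_k(\w)$, and consider the sequences
\[s_a(m)=W(az^m)\qquad (m\in\mathbb{Z}),\]
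indexed by $a\in A_{k-1}$.

The function $W$ is fixed by an open subgroup of $U_{\alpha_k}$. For $m$ sufficiently negative, this subgroup contains an element $u$ with $\psi(\w^mu_k)\neq 1$. As $\eta_k(u)=1$, (\ref{equiv}) gives an integer $m_0$, independent of $a$, such that
\begin{equation}\label{start}
s_a(m)=0\qquad\text{for } m<m_0.
\end{equation}

By Lemma \ref{poly}, there is a monic polynomial $P(T)=\sum_{i=0}^dp_iT^i$, of least degree $d\geq 0$, such that $P(z)\overline{W}=0$. So $P(\pi(z))W$ is a finite sum of vectors $\pi(u)W'-\eta_k(u)W'$, with $u\in H_k$ and $W'\in V$. By (\ref{equiv}), the value of such a vector at $az^m$ is
\[(\psi(\w^mu_k)-1)\,\eta_k(u)\,W'(az^m),\]
which is zero as soon as $\w^mu_k$ is in the kernel of $\psi$. Hence there is $m_1>m_0$, independent of $a$, such that
\begin{equation}\label{rec}
\sum_{i=0}^dp_i\,s_a(m+i)=0\qquad\text{for } m\geq m_1.
\end{equation}

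A sequence satisfying (\ref{start}) and (\ref{rec}) is determined by its values on the set $I$ of integers $j$ with $m_0\leq j<m_1+d$, and these values are arbitrary. For $j\in I$, let $e_j$ be the solution equal to $1$ at $j$ and to $0$ on the rest of $I$. Then $s_a=\sum_{j\in I}s_a(j)e_j$. If we put $f_j(\epsilon\w^m)=\omega(\epsilon)e_j(m)$ for $\epsilon\in\o^*$, this reads
\begin{equation}\label{interp}
W(az_k(t))=\sum_{j\in I}(\pi(z^j)W)(a)\,f_j(t)\qquad(a\in A_{k-1},\ t\in F^*).
\end{equation}
The induction hypothesis applies to the vectors $\pi(z^j)W$, so we only have to see that $f_j\in\S(X_k)$.

Let $\lambda$ be a root of $P$, and write $P(T)=(T-\lambda)P_1(T)$. The vector $P_1(z)\overline{W}$ is nonzero by minimality of $d$. The element $z$ acts on it by $\lambda$, and $z_k(\o^*)$ acts on it by $\omega$. So $\lambda\neq 0$, and the character $\chi_\lambda(\epsilon\w^m)=\omega(\epsilon)\lambda^m$ is in $X_k$. Like any solution of (\ref{rec}), the sequence $e_j$ is given for $m\geq m_1$ by $\sum_\lambda q_\lambda(m)\lambda^m$, where $\lambda$ runs over the roots of $P$ and the $q_\lambda$ are polynomials. Therefore
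\[t\mapsto f_j(t)-\sum_\lambda\chi_\lambda(t)\,q_\lambda(v(t))\,\mathbf{1}_{\p^{m_1}}(t)\]
is locally constant and supported on $m_0\leq v(t)<m_1$, so it lies in $\Cc(F^*)$.
\end{proof}

It remains to restate this in the terms of \cite{M}. Let $R$ be the set of $k$ in $\{1,\dots,n-1\}$ such that $\pi^{(n-k)}\neq 0$. For $k\in R$, let $C_k$ be the set of characters by which $Z_k$ acts on the irreducible subquotients of $\pi^{(n-k)}$.

\begin{thm}\label{main}
For every $W$ in $W(\pi,\theta)$, the function $W(z_1(t_1)\dots z_{n-1}(t_{n-1}))$ is a finite linear combination of functions
\[\prod_{k\in R}[c_k\,\d_{U_{k+1}}^{1/2}\dots\d_{U_n}^{1/2}](z_k(t_k))\,v(t_k)^{m_k}\phi_k(t_k)\ \prod_{l\notin R}\phi_l(t_l),\]
where $c_k\in C_k$, the $m_k$ are integers $\geq 0$, the $\phi_j$ are in $\Cc(F)$, and $\phi_l(0)=0$ for $l\notin R$.
\end{thm}

\begin{proof}
We apply Proposition \ref{tensor} to all $n-1$ variables. If $l\notin R$, then $X_l$ is empty and $\S(X_l)=\Cc(F^*)$. Let $k\in R$. Then $X_k$ is not empty, as we saw above by applying $P_1(z)$ to a nonzero eigenvector of $z_k(\o^*)$. So $\S(X_k)$ is spanned by the functions $\chi v^m\phi$ alone, because $\phi=\chi\cdot(\chi^{-1}\phi)$ for $\phi\in\Cc(F^*)$. Finally, for $\chi\in X_k$, the $\chi$-eigenspace of the central subgroup $Z_k$ is a nonzero $G_k$-submodule of $V_k$, hence it has an irreducible subquotient. By (\ref{der}), we get $\chi=(c\,\Delta_k^{1/2})\circ z_k$ for some $c\in C_k$.
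\end{proof}

\begin{rem}
We did not need to know that the derivatives have finite length, nor that $C_k$ is finite. The latter is easy to see. With the notation of Lemma \ref{poly}, the Jacquet module $V_U$ is finitely generated over the Levi subgroup of $Q$, since $Q\backslash G_n$ is compact. The proof of the lemma is valid in $V_U$, so the generators lie in a finite dimensional $Z_k$-submodule. As $Z_k$ is central in the Levi subgroup, only the characters occurring in this submodule can occur in a subquotient of $V_U$, and in particular of its quotient $V_k$.
\end{rem}

\begin{rem}
The proof of Proposition \ref{tensor} uses only the action of $A_{n-1}N$ and the conclusion of Lemma \ref{poly}. That conclusion holds whenever $V_k$ has finite length over $G_k$, by Schur's lemma. So the proof also covers the smooth submodules of $Ind_N^{P_n}(\theta)$ whose derivatives (\ref{der}) have finite length, where $P_n=G_{n-1}U_n$ is the mirabolic subgroup. Such modules are the setting of the induction in \cite{M}.
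\end{rem}

\section{Case D and degenerate Whittaker modules}\label{D}

In case D, the derivative $\pi^{(n-2)}$ of \cite{M} is not $V_2$, but its space of $U_{\alpha_1}$-coinvariants (up to normalization). This quotient is too small.

\begin{prop}
With $\pi^{(n-2)}$ defined as in \cite{M}, the statement of Theorem \ref{main} is false for $G_3=GSO(4,F)$.
\end{prop}

\begin{proof}
The tensor product identifies $G_3$ with the quotient of $GL(2,F)\times GL(2,F)$ by the group of scalars $(x,x^{-1})$. The upper unipotent subgroups of the two factors become $U_{\alpha_1}$ and $U_{\alpha_2}$, and $(1,\diag(t,1))$ becomes $z_2(t)=\diag(t,1,t,1)$. Take $\pi=\sigma\otimes St$, where $\sigma$ is irreducible cuspidal with trivial central character and $St$ is the Steinberg representation. This is a generic representation of $G_3$.

The derivative in question is the Jacquet module of $\pi$ for $U_3=U_{\alpha_1}U_{\alpha_2}$, which is zero because $\sigma$ is cuspidal. So $2\notin R$, and the statement would force $W(z_2(t))$ to vanish near $t=0$ for every $W$. But for a product $W$ of Whittaker functions $W_\sigma$ of $\sigma$ and $W_{St}$ of $St$, we have
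\[W(z_2(t))=W_\sigma(1)\,W_{St}(\diag(t,1)).\]
We can choose $W_\sigma(1)=1$. As $St$ is not cuspidal, its Kirillov model is strictly larger than $\Cc(F^*)$ (\cite{JL}, Sections 2 and 3), so we can choose $W_{St}(\diag(t,1))$ not to vanish identically near $0$.
\end{proof}

There is a second way to repair the statement, which treats $\alpha_1$ and $\alpha_2$ alike and makes sense in all four cases. Let $\theta_{[k]}$ be the degenerate character $u\mapsto\psi(\sum_{j\neq k}u_j)$ of $N$, and let $Y_k$ be the set of eigencharacters of $Z_k$ in $V/V(N,\theta_{[k]})$. This module is a quotient of $V_k$, which is a union of finite dimensional $Z_k$-modules by Lemma \ref{poly} and smoothness. Hence $Y_k\subset X_k$.

\begin{prop}\label{sym}
For $W$ in $W(\pi,\theta)$, the function $f(t_1,\dots,t_{n-1})=W(z_1(t_1)\dots z_{n-1}(t_{n-1}))$ belongs to $\S(Y_1)\otimes\dots\otimes\S(Y_{n-1})$.
\end{prop}

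\begin{proof}
Formula (\ref{equiv}), Lemma \ref{poly} and Proposition \ref{tensor} hold for any numbering of the simple roots, with the same proofs. If $\alpha_k$ is numbered first, the pair $(H_1,\eta_1)$ becomes $(N,\theta_{[k]})$. So the functions of $t_k$ obtained from $f$ by fixing the other variables span a finite dimensional subspace $E_k$ of $\S(Y_k)$. Choose a finite subset $T_k$ of $F^*$ such that the restriction map $E_k\to\mathbb{C}^{T_k}$ is bijective. Let $(g_{k,x})_{x\in T_k}$ be the basis of $E_k$ which restricts to the standard basis. Expanding in one variable after another, we get
\[f(t_1,\dots,t_{n-1})=\sum_{x\in T_1\times\dots\times T_{n-1}}f(x)\prod_{k=1}^{n-1}g_{k,x_k}(t_k).\qedhere\]
\end{proof}

In case D, the module $V/V(N,\theta_{[2]})$ is, up to normalization, the $(n-1)$-st derivative of $\pi$ for the numbering in which $\alpha_1$ and $\alpha_2$ are exchanged. This derivative appears in the proof of Theorem 3.2 of \cite{M}. By Proposition \ref{sym}, it can also be used in place of $\pi^{(n-2)}$ in Theorem \ref{main}.

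\end{document}
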